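\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RFR}{\mathbb{R}\mathsf{FR}}
\newcommand{\e}{\varepsilon}
\newcommand{\bbar}{\bar{b}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof for a simple continuous theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson showed that the theory of $\Rb$-forests with a generic binary predicate is simple, is unstable, and has no non-algebraic crisp imaginary types, so that it interprets no infinite discrete structure. We give a short proof of this theorem, including the existence of the model companion. The theory is axiomatized by one-point extension axioms over finite sets. Simplicity is read off from the definition of dividing, because the four-point condition lets an indiscernible sequence be folded onto its first term. A second fold rules out crisp types.
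\end{abstract}

\maketitle

\section*{Introduction}

Any classical simple unstable theory becomes a continuous one when it is given the discrete metric. It is harder to find a simple unstable continuous theory with no discrete structure hidden inside it, a problem discussed by Ealy and Goldbring \cite{EG}. Hanson \cite{Han} made the requirement precise by forbidding non-algebraic \emph{crisp} imaginary types, and he found an example. Let $\RFR$ be the theory of $\Rb$-forests with a $[0,1]$-valued binary predicate that is $1$-Lipschitz in each variable. His theorem says that $\RFR$ has a model companion $\RFR^\ast$ which is complete, simple and unstable and has no non-algebraic crisp imaginary types. We reprove all of this (Theorem~\ref{thm:main}) without assuming any result of \cite{Han}.

The original proof has three substantial parts. The model companion is built by estimating the distortion of correlations between finitely generated forests and passing to ultrapowers. Simplicity comes from the Kim--Pillay criterion, after a separate study of the stable reduct. Crisp types are excluded by a general theorem reducing them to equivalence relations on $1$-types, followed by the construction of paths in type spaces. We replace each part by a more direct argument.

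In Section~\ref{sec:crisp} we reach $1$-types by deleting parameters one at a time from a set over which an imaginary is definable. Asking for connectedness over all parameter sets, and not only over models, makes the general reduction theorem unnecessary.

In Section~\ref{sec:forests} we treat the example. A type involves the values of the predicate along whole segments, but a segment can be built from finitely many points at a time by repeatedly attaching a leaf. Axioms about a single leaf over a finite set therefore suffice, and forests never have to be compared approximately. Next, two applications of the four-point condition show that folding an indiscernible sequence onto its first term does not increase distances. Pulling the predicate back along the fold proves local character of dividing. Finally, the relevant space of $2$-types maps onto an interval with fibers that are continuous images of convex sets, so it is connected. Section~\ref{sec:dividing}, which is not needed for the theorem, describes dividing exactly.

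Several ideas are borrowed. From \cite{Han} we take the example, the idea of testing for crisp types by connectedness, the amalgamation of predicates through nearest points, and the two deformations behind Proposition~\ref{prop:connected} (separating two branches and averaging two predicates). The model theory of $\Rb$-trees is due to Carlisle and Henson \cite{CH}. One-point extension axioms are familiar from the Urysohn space \cite{Usv}, and Conant and Terry \cite{CT} analyzed dividing in the Urysohn sphere through inequalities between distances in indiscernible sequences. The classical model for the example is the generic predicate of \cite{CP}.

\subsection*{Conventions}

We use continuous logic as in \cite{BBHU}. The metric of a forest takes values in the compact interval $[0,\infty]$; formally, one works with $d/(1+d)$. We write $\M$ for a monster model, and parameter sets are small subsets of its home sort.

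A type $p(\xbar,C)$ \emph{does not divide} over $A\subseteq C$ if $\bigcup_i p(\xbar,C^i)$ is consistent for every $A$-indiscernible sequence $(C^i)_{i<\omega}$ with $C^0=C$. A complete theory $T$ is \emph{simple} if for every finite tuple $\bbar$ and every $C$, the type $\tp(\bbar/C)$ does not divide over some $A\subseteq C$ with $|A|\le|T|$ \cite{BY}.

\section{Crisp types and definable closure}\label{sec:crisp}

\begin{defn}[\cite{Han}]
A type, possibly partial and possibly in an imaginary sort, is \emph{crisp} if distinct realizations of it in $\M$ are always at distance $1$. For $p\in S_1(A)$, let $F_p$ be the closed set of types in $S_2(A)$ extending $p(x)\cup p(y)$.
\end{defn}

A crisp type is algebraic exactly when it has finitely many realizations. An interpretation of an infinite discrete structure yields a non-algebraic crisp imaginary type, namely the trivial type in the interpreting sort. The following is a variant of the test in \cite[Cor.~1.6]{Han}.

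\begin{prop}\label{prop:test}
Let $T$ be a complete theory in which $F_p$ is connected for every $A$ and every $p\in S_1(A)$. Then $T$ has no non-algebraic crisp imaginary types.
\end{prop}

\begin{proof}
Imaginary parameters can be replaced by real representatives, and we include in $A$ any parameters used to define the sort. We show that if $\tp(e/A)$ is crisp, then $e\in\dcl(A)$. A crisp partial type then has at most one realization for each completion. So it has boundedly many realizations, and by compactness finitely many.

Choose a real tuple $\bbar$ with $e\in\dcl(A\bbar)$. The type $\tp(e/A\bbar)\cup\{d(z,e)\ge1\}$ in the variable $z$ is inconsistent. By compactness this remains true for some finite subtuple of $\bbar$, and by crispness $e$ is definable over $A$ and that subtuple. Crispness persists when parameters are added, so by induction we may assume that $e\in\dcl(Ab)$ for a single element $b$.

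Let $p=\tp(b/A)$. For each $c\models p$ there is a unique $f(c)$ with $cf(c)\equiv_A be$. For $i=0,1$, the set of $\tp(cc'/A)\in F_p$ with $d(f(c),f(c'))=i$ is closed, being the projection of a closed set of types. These two sets partition $F_p$, and the first is non-empty. Hence the second is empty and $f$ is constant. Every realization of $\tp(e/A)$ is a value of $f$, so $e\in\dcl(A)$.
\end{proof}

\section{Forests with a generic predicate}\label{sec:forests}

\subsection{Forests and gates}

An \emph{$\Rb$-tree} is a complete metric space in which any two points $x,y$ are joined by a unique arc $[x,y]$, and this arc is a geodesic. An \emph{$\Rb$-forest}, or just a \emph{forest}, is a disjoint union of $\Rb$-trees at mutual distance $\infty$. A \emph{subforest} is a closed subset, possibly empty, that contains the segment between any two of its points at finite distance. We write $\gen{X}$ for the smallest subforest containing $X$. We need only the following elementary geometry; see \cite[Ch.~2]{Chi} or \cite[Sec.~2]{CH}.

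\begin{fact}\label{fact:trees}\
\begin{enumerate}
\item A complete metric space is an $\Rb$-tree if and only if any two points have a midpoint and the \emph{four-point condition} holds:
\[
d(x,y)+d(z,w)\le\max\bigl(d(x,z)+d(y,w),\ d(x,w)+d(y,z)\bigr).
\]
\item In an $\Rb$-tree, $[x,z]\subseteq[x,y]\cup[y,z]$, and $[x,y]\cap[x,z]$ is a segment starting at $x$. Gluing compact intervals to a point of a forest, each by one endpoint, gives a forest.
\item $\gen{X}$ is the closure of the union of the segments with endpoints in $X$.
\item Let $A$ be a subforest. If $d(b,A)=\infty$, then $\gen{Ab}=A\cup\{b\}$. Otherwise there is a unique point $\pi_A(b)\in A$, the \emph{gate} of $b$, such that
\[
d(b,a)=d(b,\pi_A(b))+d(\pi_A(b),a)\qquad\text{for all }a\in A.
\]
In this case $\gen{Ab}=A\cup[\pi_A(b),b]$. The map $\pi_A$ is $1$-Lipschitz and is constant on $[\pi_A(b),b]$.
\end{enumerate}
\end{fact}

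The four-point condition also holds in forests, since its right side is finite only when all four points lie in one tree. By (3), $\gen{X}\subseteq\dcl(X)$ in any expansion of a forest.

\begin{defn}
A function $S\colon X^2\to[0,1]$ is \emph{admissible} if it is $1$-Lipschitz in each variable, or equivalently $1$-Lipschitz for the sum metric $d(x,x')+d(y,y')$ on $X^2$. The theory of forests with an admissible predicate $R$ is denoted $\RFR$. An \emph{embedding} is a map preserving both the metric and the predicate.
\end{defn}

Convex combinations of admissible functions are admissible. So is the pullback $\phi^*R(x,y)=R(\phi(x),\phi(y))$ of an admissible $R$ along a $1$-Lipschitz map $\phi$.

Suppose that $U(\xbar)$ is an open condition and $V(\xbar,y)$ a closed condition on the values of finitely many atomic formulas. Choose quantifier-free $\theta,\psi\ge0$ such that $\theta>0$ defines $U$ and $\psi=0$ defines $V$. By the axiom $U\Rightarrow\exists y\,V$ we mean the $\forall\exists$-condition
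\[
\sup_{\xbar}\inf_y\min(\theta(\xbar),\psi(\xbar,y))=0.
\]
It provides approximate witnesses in every model and exact witnesses in saturated ones.

As in \cite[Sec.~4]{CH}, $\RFR$ is axiomatized by admissibility, the four-point condition, and
\[
d(x,x')<\infty\ \Rightarrow\ \exists y\ \ d(x,y)=d(y,x')=\tfrac12d(x,x').
\]
Indeed, by the four-point condition a sequence of better and better approximate midpoints is Cauchy, and its limit is a midpoint. Thus $\RFR$ is an $\forall\exists$-theory.

\subsection{One leaf at a time}

Call a point $y$ a \emph{leaf} over a set $E$, attached at $a\in E$ with length $t\in(0,\infty]$, if $d(y,x)=t+d(a,x)$ for all $x\in E$. The set $E$ need not be a subforest.

Fix $n\ge1$, $t\in(0,\infty]$ and $u_1,\dots,u_n,v_1,\dots,v_n,w\in[0,1]$. Over points $x_1,\dots,x_n$ of a model of $\RFR$, the equations
\begin{equation}\label{eq:leaf}
d(y,x_i)=t+d(x_1,x_i),\quad R(y,x_i)=u_i,\quad R(x_i,y)=v_i,\quad R(y,y)=w
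\end{equation}
describe a leaf attached at $x_1$. Consider the inequalities
\begin{equation}\label{eq:strict}
\begin{gathered}
|u_i-u_j|,\ |v_i-v_j|<d(x_i,x_j)\qquad(i\ne j),\\
|u_i-R(x_1,x_i)|,\ |v_i-R(x_i,x_1)|,\ |w-u_1|,\ |w-v_1|<t.
\end{gathered}
\end{equation}
All distances from $y$ pass through $x_1$. Hence \eqref{eq:leaf} defines an admissible function on $\{x_1,\dots,x_n,y\}$ if and only if \eqref{eq:strict} holds with $\le$ in place of $<$.

\begin{defn}
$\RFR^\ast$ is $\RFR$ together with the axioms $\eqref{eq:strict}\Rightarrow\exists y\,\eqref{eq:leaf}$, for all choices of $n,t,\bar u,\bar v,w$.
\end{defn}

\begin{lem}\label{lem:consistent}
Every model of $\RFR$ embeds in a model of $\RFR^\ast$.
\end{lem}

\begin{proof}
Every model of an $\forall\exists$-theory embeds in an existentially closed one. So it suffices to show that if $\xbar$ satisfies \eqref{eq:strict} in $M\models\RFR$, then \eqref{eq:leaf} has a solution in some model of $\RFR$ extending $M$.

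Glue an interval of length $t$ to $M$ at $x_1$ and call its free end $y$. If $t=\infty$, add an isolated point $y$ instead. Then \eqref{eq:leaf} extends $R$ to $P=M^2\cup\{x_1,\dots,x_n,y\}^2$, and $R$ is $1$-Lipschitz for the sum metric on each of these two squares. Given a pair in the second square, replace each occurrence of $y$ by $x_1$. The new pair lies in both squares, and the distance from the old pair to any point of $M^2$ is the sum of the two distances through the new pair. So $R$ is $1$-Lipschitz on $P$. McShane's formula \cite{McS},
\[
(z,z')\mapsto\min\Bigl(1,\inf_{(p,p')\in P}\bigl(R(p,p')+d(z,p)+d(z',p')\bigr)\Bigr),
\]
now gives an admissible extension of $R$ to the whole forest.
\end{proof}

Let $A$ be a subforest of a forest $B$, and let $D$ be a $[0,\infty]$-valued metric space containing $A$, taken to be disjoint from $B\setminus A$. We write $D\sqcup_AB$ for $D\cup B$ with the metric given by
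\[
d(b,z)=\inf_{a\in A}\bigl(d(b,a)+d(a,z)\bigr)\qquad(b\in B,\ z\in D).
\]
The next proposition is the source of all the configurations we need.

\begin{prop}\label{prop:embed}
Let $N\models\RFR^\ast$ be $\kappa$-saturated, with $\kappa$ uncountable. Let $A\subseteq D\subseteq N$, where $A$ is a subforest, and let $B\supseteq A$ be a forest, with $|D|,|B|<\kappa$. If $S$ is admissible on $D\sqcup_AB$ and agrees with $R$ on $D^2$, then $(D\sqcup_AB,S)$ embeds in $N$ over $D$.
\end{prop}

\begin{proof}
First, let $E\subseteq N$ with $|E|<\kappa$. We claim that every admissible extension of $E$ by one leaf embeds in $N$ over $E$. Take distinct $x_1,\dots,x_n\in E$, where $x_1$ is the point of attachment. The data $t,\bar u,\bar v,w$ of the leaf satisfy \eqref{eq:strict} with $\le$ in place of $<$. Multiplying $\bar u,\bar v,w$ by $1-\e$ and replacing $t$ by $t+2\e$ makes every inequality strict, so the axioms realize the perturbed data. As $\e\in(0,1)$ and $\xbar$ are arbitrary, saturation proves the claim.

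We may assume $D\neq\varnothing$: otherwise put any point of $N$ into $D$, and let $S$ be $0$ on the pairs joining it to $B$. By saturation it suffices to embed $D\cup\{b_1,\dots,b_m\}$ for each finite tuple $\bbar$ from $B$. Let $A_k=\gen{Ab_1\dots b_k}\subseteq B$. For each $k\geq1$ there are two cases.
\begin{itemize}
\item $A_k=A_{k-1}\cup\{b_k\}$, and $b_k$ is at infinite distance from $D\cup A_{k-1}$.
\item $A_k=A_{k-1}\cup[a_k,b_k]$, where $a_k$ is the gate of $b_k$ in $A_{k-1}$. Then $d(y,z)=d(y,a_k)+d(a_k,z)$ for all $y\in[a_k,b_k]$ and $z\in D\cup A_{k-1}$.
\end{itemize}
Let $F$ be the finite set of all the $a_k$ and $b_k$. List $F\setminus A$ by taking the sets $F\cap(A_k\setminus A_{k-1})$ in turn, ordering each by increasing distance from $a_k$ in the second case. Each point of the list is a leaf over $D$ and the earlier points. In the first case its length is $\infty$, and in the second it is attached at the preceding point of $F\cap[a_k,b_k]$. Finitely many applications of the claim therefore embed $D\cup F$.
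\end{proof}

\begin{cor}\label{cor:types}
If $N,N'\models\RFR^\ast$ and $A\subseteq N$ is a subforest, then every embedding $A\to N'$ is a partial elementary map. In particular, $\RFR^\ast$ is complete and is the model companion of $\RFR$.
\end{cor}

\begin{proof}
We may assume that $N$ and $N'$ are $(2^{\aleph_0})^+$-saturated and that $A$ is finitely generated. The image of a subforest under an embedding is a subforest. By Proposition~\ref{prop:embed} with $D=A$, the isomorphisms between finitely generated subforests of $N$ and $N'$ form a back-and-forth system, so they are elementary. The case $A=\varnothing$ gives completeness and the case $A=N$ gives model completeness. Lemma~\ref{lem:consistent} does the rest.
\end{proof}

In \cite{Han}, $\RFR^\ast$ is defined as the common theory of those models of $\RFR$ that realize every finitely generated extension of each finitely generated subforest. This is the same theory. Such models satisfy our axioms by the proof of Lemma~\ref{lem:consistent} with $M=\gen{\xbar}$, they exist by Proposition~\ref{prop:embed}, and our theory is complete.

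From now on $\M\models\RFR^\ast$.

\subsection{Folding an indiscernible sequence}

\begin{lem}\label{lem:fold}
If $(c^i,e^i)_{i<\omega}$ is an indiscernible sequence of pairs in $\M$, then $d(c^0,e^0)\le d(c^i,e^j)$ for all $i,j$.
\end{lem}

\begin{proof}
By symmetry we may assume $i<j$. Put $\alpha=d(c^0,e^0)$ and $\beta=d(c^i,e^j)$, and assume $\beta<\infty$. The four-point condition for $c^0,c^1,e^2,e^3$ gives
\[
d(c^0,c^1)+d(e^1,e^2)=d(c^0,c^1)+d(e^2,e^3)\le2\beta.
\]
The four-point condition for $c^1,e^1,c^0,e^2$ then gives
\[
\alpha+\beta\le\max\bigl(d(c^0,c^1)+d(e^1,e^2),\ 2\beta\bigr)=2\beta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nondividing}
Let $A\subseteq B\cap C$, where $A,B,C$ are small subforests of $\M$. Suppose that
\begin{equation}\label{eq:free}
\text{for every }b\in B,\text{ either }d(b,C)=\infty\text{ or }\pi_C(b)\in A.
\end{equation}
Then $\tp(B/C)$ does not divide over $A$.
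\end{prop}

\begin{proof}
By \eqref{eq:free}, $B\cap C=A$ and every segment from $B$ to $C$ meets $A$. So $B\cup C$ is a subforest, and as a metric space it is $C\sqcup_AB$.

Let $(C^i)_{i<\omega}$ be $A$-indiscernible with $C^0=C$, and write $c^i$ for the copy of $c\in C$ in $C^i$. Put $D=\bigcup_iC^i$ and form the abstract space $X=D\sqcup_AB$. Define the fold $\phi\colon X\to B\cup C$ by $\phi(b)=b$ for $b\in B$ and $\phi(c^i)=c$. By Lemma~\ref{lem:fold}, $\phi$ is well defined and $1$-Lipschitz on $D$. It maps each subspace $B\cup C^i$ of $X$ isometrically onto $B\cup C$, so it is $1$-Lipschitz on all of $X$. Set
\[
S(x,y)=\begin{cases}R(x,y)&\text{if }x,y\in D,\\ \phi^*R(x,y)&\text{if }x\in B\text{ or }y\in B.\end{cases}
\]
A pair covered by both clauses has a coordinate in $A$ and hence lies in a single $C^i$, where $R=\phi^*R$. Thus $S$ is well defined, and $S=\phi^*R$ on each $(B\cup C^i)^2$.

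We check that $S$ is admissible. If $x\in B$, then $S(x,\cdot)=\phi^*R(x,\cdot)$ is $1$-Lipschitz. If $x\in D$, then $S(x,\cdot)$ is $1$-Lipschitz on $D$ and on $B$. It is therefore $1$-Lipschitz on $X$, since distances between $B$ and $D$ are measured through their intersection $A$. The other variable is treated in the same way.

Proposition~\ref{prop:embed} gives an embedding $g\colon(X,S)\to\M$ over $D$. For each $i$, the map $b\mapsto g(b)$, $c\mapsto c^i$ is an embedding of the subforest $B\cup C$, so it is elementary by Corollary~\ref{cor:types}. Hence $g(B)C^i\equiv BC$ for all $i$, as required.
\end{proof}

\begin{cor}\label{cor:simple}
$\RFR^\ast$ is simple and unstable.
\end{cor}

\begin{proof}
Fix a finite tuple $\bbar$ and a set $C_0$, and let $C=\gen{C_0}$. By Fact~\ref{fact:trees}(3) there is a countable $A_0\subseteq C_0$ such that $A=\gen{A_0}$ contains $\pi_C(b_i)$ whenever this gate exists. Let $W$ be the set of $x\in\M$ with $d(x,C)=\infty$ or $\pi_C(x)\in A$. It is closed because $\pi_C$ is continuous. If $x,x'\in W$ are at finite distance and have gates $a,a'$, then
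\[
[x,x']\subseteq[x,a]\cup[a,a']\cup[a',x']\subseteq W.
\]
If they have no gates, their whole tree lies in $W$. So $W$ is a subforest, and $B=\gen{A\bbar}\subseteq W$ satisfies \eqref{eq:free}. Thus $\tp(\bbar/C)$ does not divide over $A$. As $A\subseteq\dcl(A_0)$ and $C\subseteq\dcl(C_0)$, it follows that $\tp(\bbar/C_0)$ does not divide over $A_0$.

For instability, take points $(a_i)_{i<\omega}$ at mutual distance $\infty$, with $R(a_i,a_j)=1$ if $i<j$ and $0$ otherwise. This model of $\RFR$ embeds in $\M$, so $R$ has the order property.
\end{proof}

\subsection{Connectedness and the main theorem}

\begin{prop}\label{prop:connected}
In $\RFR^\ast$, the space $F_p$ is connected for every $A$ and every $p\in S_1(A)$.
\end{prop}

\begin{proof}
We may assume $A=\gen{A}$. Fix $b\models p$ and let $h=d(b,A)\in[0,\infty]$. If $h<\infty$, let $a=\pi_A(b)$. All realizations of $p$ have the same $h$ and $a$, so the value of $d(x,y)$ defines a continuous map $\delta\colon F_p\to[0,2h]$. It suffices to show that every fiber of $\delta$ is non-empty and connected. For then a partition of $F_p$ into two closed sets induces a partition of the interval $[0,2h]$ into two compact sets, one of which must be empty.

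Fix $s\in[0,2h]$ and define a forest $Y=\gen{Ay_0y_1}$ as follows.
\begin{itemize}
\item If $h<\infty$, glue to $A$ two segments $[a,y_0]$ and $[a,y_1]$ of length $h$ whose intersection has length $h-s/2$.
\item If $h=\infty$, add a segment $[y_0,y_1]$ of length $s$ at infinite distance from $A$, or two isolated points $y_0,y_1$ if $s=\infty$.
\end{itemize}
Whenever $b_0,b_1\models p$ and $d(b_0,b_1)=s$, Fact~\ref{fact:trees} gives an isometry $Y\to\gen{Ab_0b_1}$ over $A$ with $y_i\mapsto b_i$.

Define the fold $\phi\colon Y\to\gen{Ab}$ to be the identity on $A$, to map each $[a,y_i]$ isometrically onto $[a,b]$ in the first case, and to send all new points to $b$ in the second. It is $1$-Lipschitz, and on $Y_i=\gen{Ay_i}$ it is the unique isometry onto $\gen{Ab}$ over $A$ that sends $y_i$ to $b$. Let $K\subseteq[0,1]^{Y^2}$ be the set of admissible functions that agree with $\phi^*R$ on $Y_0^2\cup Y_1^2$. This set is closed and convex, and it contains $\phi^*R$.

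Let $Z$ be the set of types over $A$ of tuples $(g(y))_{y\in Y}$, where $g\colon Y\to\M$ is an isometric map over $A$ with $g^*R\in K$. These are closed conditions, so $Z$ is compact. The continuous map $Z\to K$ that reads off $g^*R$ is surjective by Proposition~\ref{prop:embed} and injective by Corollary~\ref{cor:types}. So $Z$ is homeomorphic to $K$, and hence is non-empty and connected.

By Corollary~\ref{cor:types} applied to $\gen{Ab}$, an isometric map $g$ over $A$ has $g^*R\in K$ if and only if $g(y_0)$ and $g(y_1)$ both realize $p$. Restriction to the coordinates $y_0,y_1$ therefore maps $Z$ continuously onto $\delta^{-1}(s)$.
\end{proof}

\begin{thm}[Hanson]\label{thm:main}
The theory $\RFR$ has a model companion $\RFR^\ast$, which is complete, simple and unstable and has no non-algebraic crisp imaginary types. In particular, $\RFR^\ast$ interprets no infinite discrete structure.
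\end{thm}

\begin{proof}
Combine Corollaries~\ref{cor:types} and~\ref{cor:simple} with Propositions~\ref{prop:connected} and~\ref{prop:test}.
\end{proof}

\section{A description of dividing}\label{sec:dividing}

The sufficient condition used for simplicity is also necessary.

\begin{prop}
Let $A\subseteq B\cap C$, where $A,B,C$ are small subforests of $\M$. Then $\tp(B/C)$ does not divide over $A$ if and only if \eqref{eq:free} holds.
\end{prop}

\begin{proof}
One direction is Proposition~\ref{prop:nondividing}. For the other, suppose that $b\in B$ has a gate $c=\pi_C(b)$ outside $A$, and let $h=d(c,A)>0$. Glue $\omega$ copies of $\gen{Ac}$ along $A$, pull $R$ back along the fold onto $\gen{Ac}$, and embed the result in $\M$ over $A$. This gives realizations $c^i$ of $\tp(c/A)$ at mutual distance $2h$, and they are $A$-indiscernible by Corollary~\ref{cor:types}. We may assume $c^0=c$.

Suppose that $xc^i\equiv_Abc$ for $i=0,1$. If $h=\infty$, this contradicts the triangle inequality, since $d(b,c)<\infty$. If $h<\infty$, let $a=\pi_A(c)$. Then $c\in[a,b]$, so both $c^0$ and $c^1$ lie on $[a,x]$ at distance $h$ from $a$, which is impossible. Hence $\tp(b/Ac)$ divides over $A$.
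\end{proof}

Independence is described in \cite[Sec.~2.3]{Han} by the condition $B\cap C=A$. This agrees with \eqref{eq:free} on the trees that meet $A$, but on the other trees it must be strengthened: two distinct points at finite distance are dependent over $\varnothing$, although they generate disjoint subforests. The main theorem is unaffected, as the proof above shows.

\end{document}
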